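\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\title{Odd $6$-coloring of triangle-free planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is {\it odd} if every non-isolated vertex sees some color an odd number of times. Petru\v sevski and \v Skrekovski conjectured that five colors suffice for planar graphs. The best known general bound is seven, and Cho, Choi, Kwon, and Park obtained six when the girth is at least $5$.

We prove that every triangle-free planar graph is odd $6$-colorable. More generally, six colors suffice unless the graph has a triangle whose three vertices all have even degree at least $4$. We also verify the conjecture of Fabrici, Lu\v zar, Rindo\v sov\'a, and Sot\'ak on proper conflict-free $6$-colorings for triangle-free planar graphs without vertices of degree $2$. Both results come from a new partition theorem: the vertices of a triangle-free planar graph can be partitioned into two induced forests so that every vertex of degree other than $0$ and $2$ has a neighbor in its own forest.
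\end{abstract}

\section{Introduction}

Graphs are finite and simple; multigraphs may have parallel edges but no loops. A proper coloring with at most $c$ colors is an {\it odd $c$-coloring} if, for each non-isolated vertex $v$, some color is used on an odd number of neighbors of $v$. The least $c$ for which $G$ has such a coloring is denoted $\chi_o(G)$. Petru\v sevski and \v Skrekovski~\cite{PS} introduced this parameter, proved that it is at most $9$ for planar graphs, and proposed the following.

\begin{conjecture}[\cite{PS}]\label{conj:odd}
If $G$ is planar, then $\chi_o(G)\leq 5$.
\end{conjecture}

The $5$-cycle shows that four colors are not enough. The upper bound was lowered to $8$ by Petr and Portier~\cite{PP}, and recently to $7$ by Jim\'enez, Lintzmayer, and Sambinelli~\cite{JLS}.

Better bounds are known for sparse planar graphs. Four colors suffice for girth at least $10$ by Anderson et al.~\cite{Anderson}, five for girth at least $7$ by Cranston~\cite{Cranston}, and six for girth at least $5$ by Cho, Choi, Kwon, and Park~\cite{CCKP}. Wang and Yang~\cite{WY} obtained six colors when no cycle of length at most $4$ is adjacent to a cycle of length at most $7$. To our knowledge, seven has remained the best bound for triangle-free planar graphs, and even for bipartite planar graphs.

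Our main result places no condition on $4$-cycles and restricts only one kind of triangle. Call a vertex {\it hard} if its degree is even and at least $4$.

\begin{theorem}\label{thm:main}
If $G$ is a planar graph in which no triangle consists of three hard vertices, then $\chi_o(G)\leq 6$.
\end{theorem}

\begin{corollary}\label{cor:trianglefree}
Every triangle-free planar graph is odd $6$-colorable.
\end{corollary}

Theorem~\ref{thm:main} does not require sparsity. For example, it applies to every triangulation in which each triangle has a vertex of odd degree. We do not settle Conjecture~\ref{conj:odd}, and we do not obtain six colors for all planar graphs. The coloring step of our proof does give the following case of the conjecture, which is sharp because of the $5$-cycle.

\begin{theorem}\label{thm:five}
If $G$ is a planar graph whose hard vertices induce a forest, then $\chi_o(G)\leq 5$.
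\end{theorem}

A proper coloring is {\it proper conflict-free} if each non-isolated vertex sees some color exactly once. Fabrici et al.~\cite{FLRS} found a planar graph that needs six colors in such a coloring and conjectured that this is the worst case.

\begin{conjecture}[\cite{FLRS}]\label{conj:pcf}
Every planar graph has a proper conflict-free $6$-coloring.
\end{conjecture}

Seven colors were shown to suffice for girth at least $5$ in~\cite{CCKP2}, and for all planar graphs in~\cite{JLS}. We prove the following without using the Four Color Theorem.

\begin{theorem}\label{thm:pcf}
Every triangle-free planar graph with no vertex of degree $2$ has a proper conflict-free $6$-coloring.
\end{theorem}

The new ingredient behind Theorems~\ref{thm:main} and~\ref{thm:pcf} is a partition theorem. Triangle-free planar graphs are $3$-degenerate, so they can be partitioned into two induced forests. Earlier refinements of this fact bound the degrees in one forest from above; see~\cite{FS,LX}. We need to bound the degrees in both forests from below.

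\begin{theorem}\label{thm:partition}
The vertex set of a triangle-free planar graph $G$ can be partitioned into two induced forests so that every vertex whose degree in $G$ is neither $0$ nor $2$ has a neighbor in its own forest.
\end{theorem}

The exception for degree $2$ is necessary. Take a planar graph with no partition into two induced forests~\cite{CK}, and subdivide each edge once. In any partition of the resulting graph into two sets, some cycle of the original graph has all its original vertices in one set. If every subdividing vertex had a neighbor in its own set, then the whole subdivided cycle would lie in that set.

We prove Theorem~\ref{thm:partition} with Tutte cycles in the dual graph, a tool used for other two-part partitions by Li and Mohar~\cite{LM} and by Knauer, Rambaud, and Ueckerdt~\cite{KRU}. Unlike in~\cite{KRU}, we cannot first triangulate the graph, since the required neighbors must be neighbors in $G$. To pass from forests to colorings, we adapt the method of Jim\'enez, Lintzmayer, and Sambinelli~\cite{JLS}. They combine independent odd dominating sets in forests with a contraction argument of Abel et al.~\cite{Abel}, and use three colors in addition to those of the Four Color Theorem. Theorem~\ref{thm:partition} allows us to use two.

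Section~\ref{sec:key} translates a theorem on Tutte cycles into the form we need. Section~\ref{sec:partition} proves Theorem~\ref{thm:partition}, and Section~\ref{sec:color} derives the coloring results. Section~\ref{sec:future} discusses what remains open.

\section{A key lemma and preliminaries}\label{sec:key}

We write $N(v)$ for the neighborhood of $v$ and $G[S]$ for the subgraph induced by $S$. A {\it $d$-vertex} is a vertex of degree $d$. In a multigraph, two parallel edges form a cycle. A $2$-connected multigraph has at least three vertices. A block is {\it cyclic} if it contains a cycle. If $Q$ is a subgraph of a multigraph $J$, then a {\it port} of $Q$ is a vertex of $Q$ incident with an edge in $E(J)\setminus E(Q)$.

We use the Three Edge Lemma of Thomas and Yu and of Sanders.

\begin{theorem}[\cite{TY,Sanders}]\label{thm:tutte}
Let $H$ be a $2$-connected plane graph, let $C_0$ be a facial cycle, and let $E_0$ be a set of at most three edges of $C_0$. Then $H$ has a cycle $C$ containing $E_0$ such that every component of $H-V(C)$ has at most three neighbors on $C$, and every such component that contains a vertex of $C_0$ has at most two neighbors on $C$.
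\end{theorem}

Our key lemma is its dual form.

\begin{lemma}\label{lem:key}
Let $J$ be a $2$-connected plane multigraph, let $\rho\in V(J)$, and let $F$ be a non-empty set of at most three edges incident with $\rho$. Then $V(J)$ has a partition $(A,B)$ with $\rho\in A$ such that the following hold.
\begin{enumerate}[\rm(i)]
\item Both $J[A]$ and $J[B]$ are connected, and every edge of $F$ joins $A$ to $B$.
\item Every cyclic block $Q$ of $J[A]$ or $J[B]$ has at most three ports, and they lie on a common face of $Q$.
\item If such a block $Q$ contains $\rho$, then it has at most one port other than $\rho$, and its edges at $\rho$ are consecutive in the cyclic order around $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be obtained from the dual of $J$ by subdividing each edge once. Then $H$ is a $2$-connected plane graph. Let $C_0$ be its facial cycle corresponding to $\rho$. Apply Theorem~\ref{thm:tutte}, prescribing one half of the dual of each edge in $F$, to obtain a cycle $C$. By planar duality, $C$ corresponds to a minimal edge cut of $J$ containing $F$. Its two sides, named so that $\rho\in A$, satisfy~(i).

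Call a face of $J$ {\it crossed} if it is a vertex of $C$. Every face of $J$ is bounded by a cycle. This cycle has exactly two edges between $A$ and $B$ if the face is crossed, and none otherwise.

Let $Q$ be a cyclic block of $J[A]$; the proof of~(ii) for $J[B]$ is the same. Since $J[B]$ is connected, it lies in one face $\Phi$ of $Q$. Let $Z$ be the cycle bounding $\Phi$.

We first show that every edge $e\notin E(Q)$ lies in $\Phi$. As $J$ is $2$-connected, $e$ lies on a path with distinct ends in $Q$ and no other vertex or edge in $Q$. If this path were in a face of $Q$ other than $\Phi$, then it would be contained in $J[A]$, contradicting the maximality of the block $Q$.

Consequently, all ports lie on $Z$, and the edges of $Q$ are consecutive around each vertex of $Q$. Moreover, the faces of $Q$ other than $\Phi$ are uncrossed faces of $J$. They fill the side of $Z$ opposite to $\Phi$, so they belong to a single component $K$ of $H-V(C)$. The subdividing vertices corresponding to the edges of $Z$ also belong to $K$.

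Let $m$ be the number of ports of $Q$. By $2$-connectivity, $m\geq 2$, and the ports divide $Z$ into $m$ paths, which we call {\it segments}. No edge enters $\Phi$ at an internal vertex of a segment. Hence each segment lies on the boundary of a single face $f\subseteq\Phi$ of $J$.

The face $f$ is crossed. Otherwise its boundary is a cycle of $J[A]$ sharing an edge with $Q$, so this cycle lies in $Q$ and $f=\Phi$. This is impossible because $\Phi$ contains $B$.

Thus the vertices of $A$ on the boundary of $f$ form a subpath $P$ of that boundary. Since $Q$ is a block of $J[A]$, the edges of $P$ in $Q$ form a subpath $P'$, which lies on $Z$. At an internal vertex of $P'$, the angle of $\Phi$ is an angle of $f$, so this vertex is not a port. Therefore $P'$ is exactly one segment.

It follows that the $m$ segments give $m$ distinct crossed faces, and each of them is a neighbor of $K$ on $C$. Hence $m\leq 3$, which proves~(ii).

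If $\rho\in V(Q)$, then $\rho$ is incident with a face of $Q$ other than $\Phi$. So $K$ contains a vertex of $C_0$, and $m\leq 2$. The edges of $F$ make $\rho$ a port, and~(iii) follows.
\end{proof}

\section{Triangle-free planar graphs and two induced forests}\label{sec:partition}

A {\it split} of a multigraph is an assignment of red or blue to each vertex. A vertex is {\it lonely} if it has no neighbor of its own color.

A {\it frame} of a triangle-free planar graph $G$ is a family of disjoint non-empty cliques, called {\it cells}, such that a new vertex can be joined to one vertex of each cell while keeping the graph planar. Since $G$ is triangle-free, a cell has at most two vertices, and
\begin{equation}\tag{$*$}\label{eq:cell}
\text{a vertex outside a cell has at most one neighbor in that cell.}
\end{equation}
Theorem~\ref{thm:partition} is the case of the empty frame in the following statement.

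\begin{theorem}\label{thm:frame}
Let $G$ be a triangle-free planar graph with a frame whose union $T$ has at most three vertices. Then $G$ has a split such that all vertices of $T$ are red, no cycle is monochromatic, and every lonely vertex is either isolated in $G$ or a $2$-vertex outside $T$.
\end{theorem}

We use induction on $|V(G)|$. Components can be treated separately, so assume that $G$ is connected and has at least two vertices. We may also assume that $T\neq\emptyset$, since any single vertex forms a frame. Let $G^+$ be a planar graph obtained by joining a new vertex $z$ to exactly one vertex of each cell.

We first provide red neighbors for the vertices of $T$. Let $T_0$ be the set of vertices in $T$ with no neighbor in $T$. Each of them is a cell by itself. A set $X\subseteq V(G)\setminus T$ is a {\it cover} if
\begin{itemize}
\item every vertex of $T_0$ has a neighbor in $X$, and
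\item every $x\in X$ has a neighbor $t_x\in T_0$ whose only neighbor in $X$ is $x$.
\end{itemize}
Any minimal set with the first property is a cover, so covers exist.

Given a cover $X$, put $R=T\cup X$, and enlarge each cell $\{t_x\}$ to $\{t_x,x\}$. This partitions $R$ into at most three cells. A vertex outside $R$ is {\it enclosed} if all its neighbors are in $R$. By~\eqref{eq:cell}, an enclosed vertex has degree at most $3$.

\begin{claim}\label{clm:cover}
The cover can be chosen so that $R$, together with the enclosed $1$-vertices and $3$-vertices, induces a forest without isolated vertices.
\end{claim}

\begin{proof}
For any cover $X$, the graph $G[R]$ has no isolated vertex. The $|X|$ distinct vertices $t_x$ have degree $1$ in $G[R]$, so a cycle of $G[R]$ has at most $|R|-|X|\leq 3$ vertices. Hence $G[R]$ is a forest. Enclosed $1$-vertices only add leaves, so we are done unless there is an enclosed $3$-vertex $v$.

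In that case there are three cells, each containing exactly one vertex of $T$ and exactly one neighbor of $v$. There is no other enclosed $3$-vertex $v'$, since otherwise $z,v,v'$ and the three cells would give a $K_{3,3}$-minor of $G^+$.

Suppose that $v$ has no neighbor in $T_0$. Two adjacent vertices of $T$ would be cells of size one and would form a triangle with $v$. Thus $T=T_0$. It follows that $X=N(v)$ is an independent set of size three and that $T=\{t_x:x\in X\}$. So $G[R\cup\{v\}]$ is a subdivision of $K_{1,3}$, and $X$ is as required.

Suppose instead that $v$ has a neighbor $t\in T_0$. Let
\[
X'=\{v\}\cup(X\cap N(v))\qquad\text{and}\qquad R'=T\cup X'.
\]
Since $v$ has a neighbor in each cell, every vertex of $T_0$ has a neighbor in $X'$. Since $G$ is triangle-free, $v$ is the only neighbor of $t$ in $X'$, and each $x\in X\cap N(v)$ is the only neighbor of $t_x$ in $X'$. Hence $X'$ is a cover.

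Assume that $X'$ has an enclosed $3$-vertex $v'$. As $N(v)\subseteq R'$, the vertex $v'$ is not adjacent to $v$. Consider the three sets $L\cap R'$, where $L$ is a cell for the old cover $X$. They are cliques that partition $R'\setminus\{v\}$, and each contains a neighbor of each of $z,v,v'$. This again gives a $K_{3,3}$-minor. Thus $X'$ has no enclosed $3$-vertex and is as required.
\end{proof}

Fix such a cover. From now on, the cells are the enlarged ones. Make $R$ and the enclosed $1$-vertices and $3$-vertices red, and make the enclosed $2$-vertices blue. The enclosed vertices are precisely the one-vertex components of $G-R$.

Let $D$ be the vertex set of any other component of $G-R$. Let $G_D$ be the multigraph obtained from $G[D\cup R]$ by deleting the edges inside $R$ and identifying $R$ to a single vertex $\rho$, keeping parallel edges. Each vertex of $D$ has the same degree in $G_D$ as in $G$.

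We embed $G_D$ as follows. In a plane embedding of $G^+[D\cup R\cup\{z\}]$, delete the edges between distinct cells, contract each cell, and then contract the edges at $z$. In this embedding, the edges coming from any one cell are consecutive around $\rho$.

Since $G_D-\rho$ is connected, $\rho$ lies in a unique block $J$ of $G_D$.

\begin{claim}\label{clm:block}
If $J$ has at least three vertices, then it has a split in which $\rho$ is red, no cycle is monochromatic, and every lonely vertex other than $\rho$ has degree $2$ in $J$.
\end{claim}

\begin{proof}
We choose a set $F$ of edges at $\rho$. If each cell contributes at most one edge at $\rho$, then let $F$ consist of all edges at $\rho$. Otherwise, choose a cell contributing at least two edges, and put its first and last edges in $F$. If two further cells contribute edges, then also put in $F$ the last edge of the next cell in the cyclic order.

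In both cases $|F|\leq 3$, and any set of consecutive edges at $\rho$ that avoids $F$ comes from a single cell. Also, the edges of $F$ have at least two distinct ends in $D$. This follows from $2$-connectivity in the first case and from~\eqref{eq:cell} in the second.

Apply Lemma~\ref{lem:key}, and make $A$ red and $B$ blue. Both sides are connected, $\rho\in A$, and $|B|\geq 2$. Hence no vertex other than $\rho$ is lonely. We now change the split inside each cyclic block $Q$ of $J[A]$ or $J[B]$.

\medskip\noindent
{\it Case 1: $\rho\notin V(Q)$.} Here $Q$ is a subgraph of $G$ with fewer vertices. By Lemma~\ref{lem:key}(ii), its ports, taken as cells of size one, form a frame with at most three vertices. Give $Q$ the split provided by induction, exchanging red and blue if necessary so that the ports keep their color.

\medskip\noindent
{\it Case 2: $\rho\in V(Q)$.} The edges of $Q$ at $\rho$ avoid $F$ and are consecutive by Lemma~\ref{lem:key}(iii), so they come from a single cell $L$. Let
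\[
Q'=G[(V(Q)\setminus\{\rho\})\cup L].
\]
Blocks are induced subgraphs, so $Q$ is obtained from $Q'$ by contracting $L$. The graph $Q'$ has fewer vertices than $G$, because it avoids $B$.

If $\rho$ is the only port, then give $Q'$ the frame $\{L\}$. Otherwise there is exactly one further port $c$, and we use the cells $L$ and $\{c\}$. To see that these form a frame, note that by $2$-connectivity an edge at $c$ outside $Q$ extends to a path from $c$ to $\rho$ with no other vertex or edge in $Q$. In $G$, this is a path from $c$ to some cell. If that cell is not $L$, then continue through it and through $z$ to $L$. We obtain a path of $G^+$ from $c$ to $L$ whose interior is non-empty and disjoint from $Q'$. Contracting the interior gives the new vertex required for a frame.

The union of this frame has at most three vertices, so induction gives a split of $Q'$. The clique $L$ is red, and contracting an edge of a forest leaves a forest. We therefore obtain a split of $Q$ with no monochromatic cycle in which all ports, including $\rho$, remain red.

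\medskip
Only non-ports change color, and a non-port of $Q$ has all its incident edges of $J$ in $Q$. So these changes can be made in all cyclic blocks simultaneously.

Suppose that a cycle of $J$ is now monochromatic. If none of its vertices changed color, then it lies in one of the blocks just treated, which is impossible. So some vertex of the cycle changed color, say in the block $Q$. Every neighbor of that vertex with the same new color lies in $Q$ and has also changed color, so it is a non-port of $Q$. Following the cycle, we find that it lies in $Q$, which is again impossible.

Finally, let $v\neq\rho$ be a vertex of $J$. If $v$ lies in none of the treated blocks, then neither $v$ nor its neighbors changed color, so $v$ is not lonely. If $v$ is a port of a treated block, then it was a non-isolated vertex of the frame, so it is not lonely. If $v$ is a non-port of a treated block, then its degree in the graph to which induction was applied equals its degree in $J$. So $v$ can be lonely only if this degree is $2$.
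\end{proof}

\begin{claim}\label{clm:component}
The multigraph $G_D$ has a split in which $\rho$ is red, no cycle is monochromatic, and every lonely vertex of $D$ is a $2$-vertex of $G$.
\end{claim}

\begin{proof}
If $J$ has at least three vertices, then use the split from Claim~\ref{clm:block} on $J$. Otherwise, make $\rho$ red and the other vertex of $J$ blue. That vertex is a cut vertex of $G_D$, since $|D|\geq 2$.

For each cut vertex $c$ of $G_D$ in $J$, let $G_c$ be the subgraph induced by $c$ and the components of $G_D-c$ that avoid $\rho$. This is a connected subgraph of $G$ with fewer vertices, and its vertices other than $c$ have all their neighbors in $G_c$. Apply induction to $G_c$ with the single cell $\{c\}$, and exchange the colors if necessary so that $c$ keeps its color. Now $c$ is not lonely. Every cycle of $G_D$ lies in $J$ or in some $G_c$, and every vertex of $J-\rho$ that is not a cut vertex has the same degree in $J$ as in $G$. The claim follows.
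\end{proof}

Use Claim~\ref{clm:component} for every such $D$ to complete the split of $G$. A monochromatic cycle of $G$ meeting some $D$ would give a monochromatic cycle of $G_D$, possibly of length $2$. Among the remaining vertices, the red ones induce a forest by Claim~\ref{clm:cover} and the blue ones are independent. Thus no cycle is monochromatic. By Claims~\ref{clm:cover} and~\ref{clm:component}, every lonely vertex is a $2$-vertex outside $R$. This proves Theorem~\ref{thm:frame}, and hence Theorem~\ref{thm:partition}.

\section{Planar graphs without hard triangles are odd $6$-colorable}\label{sec:color}

Sutner~\cite{Sutner} proved that every graph has a vertex set meeting each closed neighborhood in an odd number of vertices. The following consequence is recorded in~\cite{JLS}, where it is attributed to Caro, Petru\v sevski, and \v Skrekovski.

\begin{lemma}\label{lem:forest}
Every forest has an independent set $I$ such that each vertex outside $I$ has an odd number of neighbors in $I$.
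\end{lemma}

\begin{proof}
Let $I$ be given by Sutner's theorem. Each vertex of $I$ has an even number of neighbors in $I$. Thus $I$ induces a forest with no leaf, so it is independent.
\end{proof}

The next lemma adapts the contraction argument of~\cite{Abel,JLS}. In~\cite{JLS}, the vertices with extra colors form an independent set. Here they may be adjacent, and the condition on neighbors ensures that each of them can still be contracted to a vertex without an extra color. The treatment of $2$-vertices is the standard one; see~\cite{PS,CCKP}.

\begin{lemma}\label{lem:lift}
Let $G$ be a planar graph, and let $k\geq 1$. Suppose that the hard vertices of $G$ are partitioned into sets $F_1,\ldots,F_k$, each inducing a forest, and that every vertex of $F_i$ has a neighbor that lies in $F_i$ or is not hard. Then $\chi_o(G)\leq 4+k$.
\end{lemma}

\begin{proof}
Let $Y$ be a maximal independent set of $2$-vertices. Let $F_i'$ consist of the vertices of $F_i$ with no neighbor in $Y$, and let $I_i$ be given by Lemma~\ref{lem:forest} for $G[F_i']$. Put
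\[
S=Y\cup I_1\cup\cdots\cup I_k\qquad\text{and}\qquad U=V(G)\setminus S.
\]

Every $s\in S$ has a neighbor $a(s)\in U$. Indeed, if $s\in Y$, then both its neighbors lie in $U$. If $s\in I_i$, then take a neighbor that lies in $F_i$ or is not hard. It is not in $I_j$ for any $j\neq i$. It is not in $I_i$ because $I_i$ is independent, and it is not in $Y$ because $s\in F_i'$.

The edges $sa(s)$ form disjoint stars centered in $U$. Contract them, and discard loops and repeated edges. The result is a planar graph on $U$ containing $G[U]$. By the Four Color Theorem, it has a proper coloring with colors $1,2,3,4$. For each $s\in S$, the vertex $a(s)$ is adjacent in this graph to every other vertex of $N(s)\cap U$. Hence the color of $a(s)$ appears exactly once on $N(s)\cap U$.

Give color $4+i$ to the vertices of $I_i$. Then color the vertices of $Y$ one at a time. When coloring $y\in Y$, for each of its two neighbors $u$, avoid the color of $u$. Also avoid one color that currently appears an odd number of times on $N(u)$, if there is such a color. At most four colors are excluded, so a color is available. After this step, both neighbors of $y$ see some color an odd number of times.

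The resulting coloring is proper. Let $v$ be a non-isolated vertex.
\begin{itemize}
\item If $v$ has odd degree, then some color appears an odd number of times on $N(v)$.
\item If $v$ has a neighbor in $Y$, then the same holds once its last neighbor in $Y$ has been colored.
\item If $v\in S$, then $v$ has no neighbor in $Y$, so the color of $a(v)$ appears exactly once on $N(v)$.
\item Otherwise, $v$ is not a $2$-vertex by the maximality of $Y$. So $v$ is hard, and $v\in F_i'\setminus I_i$ for some $i$. Its neighbors of color $4+i$ are exactly its neighbors in $I_i$, and their number is odd.
\end{itemize}
Thus we have an odd $(4+k)$-coloring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hard vertices induce a triangle-free planar graph $G_0$. Let $F_1,F_2$ be the partition of $V(G_0)$ given by Theorem~\ref{thm:partition}. If all neighbors of a vertex $v\in F_i$ are hard, then $v$ has degree at least $4$ in $G_0$, so it has a neighbor in $F_i$. Therefore Lemma~\ref{lem:lift} applies with $k=2$.
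\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Apply Lemma~\ref{lem:lift} with $k=1$. The condition on neighbors holds automatically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pcf}]
We may assume that there are no isolated vertices. By Theorem~\ref{thm:partition}, the graph has a partition into two induced forests without isolated vertices. Root each tree at a leaf, and color its vertices by their depth modulo $3$, using colors $1,2,3$ in the first forest and $4,5,6$ in the second. This coloring is proper. A vertex other than a root sees the color of its parent exactly once, and a root sees the color of its only child exactly once.
\end{proof}

\section{Future directions}\label{sec:future}

Cho, Choi, Kwon, and Park~\cite{CCKP} asked for the least $g_c\geq 3$ such that planar graphs of girth at least $g_c$ are odd $c$-colorable. By~\cite{JLS}, $g_7=3$. Corollary~\ref{cor:trianglefree} shows that $g_6\in\{3,4\}$, and deciding between these values is the next step towards Conjecture~\ref{conj:odd}.

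\begin{question}
Is every planar graph odd $6$-colorable?
\end{question}

Every planar graph can be partitioned into two induced subgraphs whose only cycles are triangles~\cite{Thomassen,KRU}. This is not enough for our argument, because Lemma~\ref{lem:forest} already fails for a triangle with one pendant edge at each of two of its vertices. Some control over the positions of the triangles seems to be needed.

For Conjecture~\ref{conj:pcf}, the proof of Theorem~\ref{thm:pcf} gives every triangle-free planar graph a proper $6$-coloring in which only $2$-vertices can violate the conflict-free condition. It would be interesting to remove this exception. The example after Theorem~\ref{thm:partition} shows that it cannot be removed from the partition theorem itself.

\end{document}
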